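\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\hn}{\hat\nabla}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]

\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newtheorem{quest}{Question}[section]

\title[Manifolds with $\kappa$-nullity]{Manifolds with $\kappa$-nullity:\\
short proofs and two corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We revisit the three classification theorems of Gorodski and Guimar\~aes
for Riemannian manifolds with nontrivial $\kappa$-nullity, $\kappa=\pm1$.
We give a short proof of the whole theorem on $(-1)$-conullity~$2$, with
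one hypothesis removed. The theorems on $(+1)$-conullity~$2$ and on
$(-1)$-nullity~$1$ are false as stated. For these we give counterexamples,
and short proofs of corrected statements.
\end{abstract}

\maketitle

\section{Introduction}

The algebraic type of the curvature tensor sometimes determines a
Riemannian metric locally, as it does for space forms, and sometimes leaves
room for infinite-dimensional families of metrics. Many of the flexible
examples have directions in which the curvature agrees with that of a
space form (see~\cite{BKV}). The study of such directions goes back to Chern
and Kuiper~\cite{CK} and Otsuki~\cite{O}. Schmidt and Wolfson~\cite{SW}, in
dimension three, and Gorodski and Guimar\~aes~\cite{GG}, in general,
investigated which global hypotheses restore rigidity.

The paper~\cite{GG} does not single out a main theorem, so we take up its
three classification theorems with $\kappa\neq0$: Theorems~1.1, 1.4 and~1.5
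of the arXiv version. We prove its Theorem~1.4 at full strength. This cannot
be done for the other two, because they are false, and we prove corrected
versions instead. The remaining results of~\cite{GG} (an example, and new
proofs of known theorems) are not discussed.

Throughout, $M$ is a connected Riemannian $n$-manifold with curvature tensor
$R(U,V)=[\nabla_U,\nabla_V]-\nabla_{[U,V]}$ and scalar curvature~$s$. For
$\kappa=\pm1$, put
\[ (U\wedge V)Z=\langle V,Z\rangle U-\langle U,Z\rangle V,\qquad
   W(U,V)=R(U,V)-\kappa\,U\wedge V. \]
The \emph{$\kappa$-nullity distribution} is
$\N=\{Z:W(\cdot,\cdot)Z=0\}$, and we write $\D=\N^\perp$. Their dimensions
at a point are the \emph{$\kappa$-nullity}~$\nu$ and the
\emph{$\kappa$-conullity} $n-\nu$. The latter is never~$1$. We denote by
$\Omega$ the open set on which $\nu$ is smallest.

Following Milnor~\cite{Mi}, let $G(\lambda_1,\lambda_2,\lambda_3)$ be the
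simply-connected Lie group with a left-invariant orthonormal frame such that
\[ [e_2,e_3]=\lambda_1e_1,\quad [e_3,e_1]=\lambda_2e_2,\quad
   [e_1,e_2]=\lambda_3e_3. \]
Two families will occur:
\[ B(\theta)=G(2,\theta,\theta)\quad(\theta\in\R),\qquad
   L_\kappa(\theta)=G(\theta+\kappa/\theta,\,\kappa/\theta,\,\theta)
   \quad(\theta>0). \]
The $B(\theta)$ are the Sasakian space forms: Berger spheres, $Nil^3$ or
$\widetilde{SL(2,\R)}$, according as $\theta$ is positive, zero or negative.
The group $L_1(\theta)$ is $SU(2)$. The group $L_{-1}(\theta)$ is $E(1,1)$
if $\theta=1$, and $\widetilde{SL(2,\R)}$ otherwise.

\subsection{Results with $\kappa=+1$}

Theorem~1.1 of~\cite{GG} asserts that every manifold satisfying the
hypotheses of the next theorem is a Sasakian space form. This is true when
$s>2$.

\begin{thm}\label{plus}
Suppose that $M$ is complete and simply-connected, that its
$(+1)$-conullity is $2$ everywhere, and that $s$ is constant. Then $n=3$,
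$\D$ is a contact distribution, and $\N$ is spanned by a unit vector
field~$T$. Moreover:
\begin{enumerate}[(a)]
\item If $T$ is a Killing field, then $M$ is isometric to
$B(\frac{s+2}4)$.
\item If $s>2$, then $T$ is a Killing field, so $M$ is a Berger sphere.
\item If $T$ is not Killing and $|\nabla T|$ is constant (as it is when $M$
is homogeneous), then $s=2$ and $M$ is isometric to $L_1(\theta)$ for some
$\theta\neq1$.
\end{enumerate}
\end{thm}

\begin{thm}\label{counter}
The hypotheses in the first sentence of Theorem~\ref{plus} hold for:
\begin{enumerate}[(a)]
\item the spaces $L_1(\theta)$, $\theta\neq1$, which have $s=2$ and are not
Sasakian;
\item certain metrics on $\R^3$ that are not locally homogeneous, with any
prescribed value $s<-2$.
\end{enumerate}
\end{thm}

Thus the inequality in Theorem~\ref{plus}(b) cannot be relaxed to $s\geq2$.
The spaces $L_1(\theta)$ are not new. They belong to the homogeneous
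classification in~\cite[\S3]{SW} and appear in~\cite[Table~1]{GG}, so one
might read the conclusion of~\cite[Thm.~1.1]{GG} as saying only that $M$ is
in that table. Theorem~\ref{counter}(b) refutes this reading too, as well
as~\cite[Cor.~1.1]{GG}. The faulty step in~\cite{GG} is the inference that
an operator with square $-I$ is skew-symmetric.

Inhomogeneous local metrics of this kind were described by Kowalski and
Sekizawa~\cite{Ko,KS}; the point of Theorem~\ref{counter}(b) is
completeness. We do not address the following question.

\begin{quest}
Are there complete inhomogeneous examples with $-2\leq s\leq2$?
\end{quest}

\subsection{Results with $\kappa=-1$}

The next statement is~\cite[Thm.~1.4]{GG}, except that part~(b) there also
assumes that $n=3$ or that $s$ stays away from $-n(n-1)$. For $n=3$,
part~(b) is due to Schmidt and Wolfson~\cite[Thm.~1.1]{SW}.

\begin{thm}\label{minus}
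Suppose that $n\geq3$ and that the largest value of the $(-1)$-conullity
of $M$ is~$2$.
\begin{enumerate}[(a)]
\item An open subset of $\Omega$ on which $s$ is constant and $\D$ is
integrable is locally isometric to $L_{-1}(1)=E(1,1)$.
\item If $M$ is complete and of finite volume, then its universal covering
is isometric to some $L_{-1}(\theta)$, and so is homogeneous.
\item If $M$ is simply-connected and homogeneous, then it is isometric to
some $L_{-1}(\theta)$.
\end{enumerate}
\end{thm}

Our treatment of finite volume does not depend on the conullity. In
section~\ref{sec:finite} we describe homogeneous spaces $M_{k,c}$ of
dimension $2k+1$ and $(-1)$-nullity~$1$, where $k\geq1$ and $0\leq c<1$.
The space $M_{k,0}$ is the solvable group $\R\ltimes\R^{2k}$ defined by the
derivation $\mathrm{diag}(I_k,-I_k)$. For $c>0$, $M_{k,c}$ is the universal
covering of the unit tangent bundle of hyperbolic space $H^{k+1}$, with a
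suitable invariant metric.

\begin{thm}\label{finite}
Suppose that $M$ is complete, of finite volume, and has positive
$(-1)$-nullity everywhere. Then either $M$ has constant curvature $-1$, or
its universal covering is isometric to some $M_{k,c}$. Every $M_{k,c}$ with
$c>0$ has compact quotients.
\end{thm}

Theorem~1.5 of~\cite{GG} assumes $\nu=1$ and $n\geq4$, and allows only
$c=0$. For $c>0$ and $k\geq2$ the space $M_{k,c}$ is diffeomorphic to
$\R^{k+1}\times S^k$, so its compact quotients are counterexamples. Metrics
of this type on unit tangent bundles are familiar in contact metric
geometry~\cite{BKP,Boe}, and we claim no novelty for the spaces themselves.

Our main simplification is the observation that the relevant quantities are
Laurent polynomials in $e^t$ along geodesics tangent to~$\N$. When the
volume is finite, Fatou's lemma and Poincar\'e recurrence force them to be
constant. This replaces the asymptotic analysis, the separate treatment of
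$n=4$, and the inductions on Christoffel symbols in~\cite{GG}. For
$\kappa=1$, one closed $1$-form replaces the theory and classification of
$\varphi$-symmetric spaces. The use of recurrence and of frames adapted to
the splitting tensor is taken from~\cite{SW,GG}. The idea that expansion and
contraction force invariant tensors to be parallel comes from the rigidity
theory of Anosov flows~\cite{Ka,BFL}.

\section{Preliminaries}\label{prelim}

We use two standard facts. First, $\N$ is autoparallel on $\Omega$, and if
$M$ is complete then so are the leaves of $\N$ in~$\Omega$~\cite{Ma}. Their
unit speed geodesics will be called \emph{nullity geodesics}. Second, an
orthonormal frame with constant structure coefficients gives a local
isometry with the corresponding Lie group, and a complete manifold locally
isometric to a simply-connected homogeneous space is covered by that space
(see~\cite[Ch.~VI, \S\S6--7]{KN}).

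We work in $\Omega$ and assume that $0<\nu<n$ there. The letters $S$, $T$
denote sections of $\N$, and $X$, $Y$, $Z$ sections of~$\D$. A superscript
$h$ indicates projection to~$\D$. The \emph{splitting tensor} is defined by
$C_TX=-(\nabla_XT)^h$. Since
\begin{equation}\label{symm}
 \langle[X,Y],T\rangle=\langle C_TX,Y\rangle-\langle X,C_TY\rangle,
\end{equation}
$\D$ is integrable exactly when every $C_T$ is symmetric. The following
identities are classical (cf.~\cite{Ro,Fe,Ma}).

\begin{lem}
We have
\begin{align}
 (\nabla_TC)_S&=C_SC_T+\kappa\langle S,T\rangle I,\label{riccati}\\
 (\nabla_TW)(X,Y)&=W(C_TX,Y)+W(X,C_TY).\label{bianchi}
\end{align}
\end{lem}

\begin{proof}
The operator $\nabla_T$ preserves $\N$ and $\D$, and
$[T,X]^h=\nabla_TX+C_TX$. Hence
\[ -\kappa\langle S,T\rangle X=(R(T,X)S)^h
 =-\nabla_T(C_SX)+C_{\nabla_TS}X+C_S(\nabla_TX+C_TX), \]
which is~\eqref{riccati}. Differentiating $W(\cdot,T)=0$ gives
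$(\nabla_XW)(Y,T)=W(Y,C_TX)$, so~\eqref{bianchi} is the second Bianchi
identity for~$W$.
\end{proof}

Given a unit section $T$ of $\N$ with $\nabla_TT=0$ (this is automatic when
$\nu=1$), we write $C=-\nabla T$ and $\eta=\langle T,\cdot\rangle$, and put
\begin{equation}\label{hat}
 \hn_U=\nabla_U-T\wedge CU.
\end{equation}
This is a metric connection with $\hn T=0$ and $\hn_T=\nabla_T$. For
$Z\perp T$ we have $\nabla_VZ=\hn_VZ+\langle CV,Z\rangle T$. Differentiating
once more and projecting to $T^\perp$, we find that the curvature of $\hn$
is given by
\begin{equation}\label{gauss}
 \hat R(T,\cdot)=0,\qquad \hat R(X,Y)=R(X,Y)+CX\wedge CY
 \quad(X,Y\perp T).
\end{equation}

For the rest of this section, $\kappa=-1$ and $M$ is complete. Call a tensor
field on $\Omega$ \emph{Laurent} if, in a parallel frame along any nullity
geodesic, its components are Laurent polynomials in~$e^t$. Along such a
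geodesic, a Laurent field is either parallel, or its norm tends to infinity
as $t\to+\infty$ or as $t\to-\infty$.

In a parallel frame of $\D$ along a nullity geodesic $\gamma$, let $J$ solve
$J'=-C_{\gamma'}J$ with $J(0)=I$. Then $J''=J$ by~\eqref{riccati}, so
\begin{equation}\label{J}
 J(t)=\cosh t\,I-\sinh t\,C_{\gamma'(0)},\qquad
 \det J(t)=\exp\Big(-\int_0^t\tr C_{\gamma'}\Big).
\end{equation}

\begin{lem}\label{laurent}
\begin{enumerate}[(a)]
\item If $\tr C_T=0$ for all $T$, then $C$ and $W$ are Laurent.
\item If $\nabla_TC=0$ for all $T$, then $\nu=1$ on $\Omega$ and $C^2=I$
on~$\D$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Since $\det J=1$, the entries of $J^{-1}$ are Laurent polynomials
in~$e^t$. Now $C_{\gamma'}=-J'J^{-1}$. Also, for parallel fields
$S\perp\gamma'$, $X$ and $Y$, both $C_SJ$ and $W(JX,JY)$ are parallel,
by~\eqref{riccati} and~\eqref{bianchi}. The claim follows.

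(b) By~\eqref{riccati}, $C_SC_T=\langle S,T\rangle I$. An orthonormal pair
$S$, $T$ would give two invertible operators with product zero.
\end{proof}

\begin{prop}\label{key}
If $M$ has finite volume, then on $\Omega$ we have
\[ \nu=1,\qquad \tr C=0,\qquad C^2|_{\D}=I,\qquad \hn C=0,\qquad \hn W=0. \]
\end{prop}

\begin{proof}
Let $\Sigma$ be the unit sphere bundle of $\N|_\Omega$, and $\phi_t$ the
geodesic flow on~$\Sigma$. The Riemannian volume and the round measure on
the fibers define a finite measure $\mu$ on~$\Sigma$. The generator of
$\phi_t$ has divergence $-\tr C_T$ at $T\in\Sigma$. Indeed, take an
orthonormal frame $T_i$ of $\N$ that is parallel at a point $x$ for the
induced connection on~$\N$. The generator is $\sum v_i\tilde T_i$, where the
$v_i$ are the fiber coordinates and the $\tilde T_i$ are the lifts given by
this connection. Over $x$ we have $\tilde T_i(v_i)=0$ and, since parallel
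transport preserves the measure on the fibers,
$\dv\tilde T_i=\dv T_i=-\tr C_{T_i}$.

By~\eqref{J}, the Jacobian of $\phi_t$ is therefore $j_t=\det J(t)$, which
is a positive Laurent polynomial in~$e^t$. We have
\[ \int_\Sigma(j_t+j_{-t})\,d\mu=2\mu(\Sigma)<\infty. \]
On the open subset of $\Sigma$ where $j_t$ depends on $t$, the integrand
tends to infinity with~$t$. By Fatou's lemma this subset is empty. So
$\tr C_T=0$ for all $T$, and $\phi_t$ preserves~$\mu$.

By Poincar\'e's theorem, a dense set of points of $\Sigma$ is recurrent in
both time directions. No continuous function tends to infinity at either end
of such an orbit. By continuity, \emph{every smooth Laurent field is parallel
along all nullity geodesics}. Lemma~\ref{laurent} now gives $\nabla_TC=0$,
$\nabla_TW=0$, $\nu=1$ and $C^2|_{\D}=I$.

Finally, let $A$ be the splitting tensor or $W$, and let $T$ be a local unit
section of~$\N$. Locally $\D$ is spanned by fields $Z$ with $\nabla_TZ=0$
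and $CZ=\pm Z$, so that $[T,Z]=\pm Z$. From $\hat R(T,Z)=0$ and $\hn_TA=0$
we get
\[ \nabla_T(\hn_ZA)=\pm\hn_ZA. \]
Thus the components of $\hn A$ are constant multiples of $e^{\pm t}$. In
particular $\hn A$ is Laurent, so these components are constant, and hence
zero.
\end{proof}

\section{Manifolds with $\kappa$-conullity $2$}

Suppose that $\D$ has rank $2$, and let $K$ be its sectional curvature. Then
$K\neq\kappa$ and $s=n(n-1)\kappa+2(K-\kappa)$, and~\eqref{bianchi} reads
$T(K)=(K-\kappa)\tr C_T$. If $s$ is constant, it follows that
\begin{equation}\label{trace}
 \tr C_T=0,\qquad C_T^2=-\kappa|T|^2I\qquad\text{for all $T\in\N$}.
\end{equation}
The second identity comes from the trace of~\eqref{riccati}, because the
square of a traceless $2\times2$ matrix is scalar.

One computation in dimension three serves for both signs of $\kappa$, and
also for the counterexamples.

\begin{lem}\label{frame}
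Let $T$, $X$, $Y$ be an orthonormal frame on a $3$-manifold with
\begin{equation}\label{brackets}
 [T,X]=pY,\qquad [Y,T]=qX,\qquad [X,Y]=(p+q)T-\alpha X+\beta Y,
\end{equation}
where $p$, $q$, $\alpha$, $\beta$ are functions, $pq=\kappa$ and $T(p)=0$.
Then $T\in\N$ if and only if
\begin{equation}\label{codazzi}
 Y(p)=(p-q)\alpha,\qquad X(q)=(q-p)\beta.
\end{equation}
Moreover $|\nabla T|^2=p^2+q^2$, and the sectional curvature $K$ of
$T^\perp$ satisfies
\begin{equation}\label{K}
 K+\kappa=X(\beta)+Y(\alpha)-\alpha^2-\beta^2=\dv(\beta X+\alpha Y).
\end{equation}

Conversely, suppose that $n=3$, $\nu=1$ and~\eqref{trace} holds. Then such a
frame, with $T\in\N$, $p>0$ and $p\neq q$, exists near every point where $C$
is not skew-symmetric.
\end{lem}

\begin{proof}
The relations~\eqref{brackets} are equivalent to
$\nabla_TT=\nabla_TX=\nabla_TY=0$ and
\begin{align*}
 \nabla_XT&=-pY, & \nabla_XX&=\alpha Y, & \nabla_XY&=pT-\alpha X,\\
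 \nabla_YT&=qX, & \nabla_YY&=\beta X, & \nabla_YX&=-qT-\beta Y.
\end{align*}
These give~\eqref{K}, as well as $R(X,T)T=\kappa X$, $R(Y,T)T=\kappa Y$ and
\[ R(X,Y)T=\big(X(q)+(p-q)\beta\big)X+\big(Y(p)-(p-q)\alpha\big)Y. \]
This proves the first part.

For the converse, $\nabla_TC=0$ by~\eqref{riccati} and~\eqref{trace}. The
quadratic form $\langle CZ,Z\rangle$ on $\D$ is nonzero and traceless, so it
vanishes on exactly two lines, which are orthogonal. Local unit fields $X$,
$Y$ spanning them are parallel along $T$, and $CX=pY$, $CY=-qX$, where
$T(p)=0$, $pq=\kappa$ and $p\neq q$. Changing the sign of $X$ if necessary,
we have $p>0$. The connection then has the form above.
\end{proof}

\begin{cor}\label{constant}
Suppose that $n=3$, $\nu=1$ and~\eqref{trace} holds. If $|C|$ is constant
and $C$ is nowhere skew-symmetric, then $K=-\kappa$ and $M$ is locally
isometric to $L_\kappa(\theta)$, where $\theta^2+\theta^{-2}=|C|^2$.
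\end{cor}

\begin{proof}
Since $p^2+p^{-2}=|C|^2$, the functions $p$ and $q$ are constant. Hence
$\alpha=\beta=0$ by~\eqref{codazzi}, and $K=-\kappa$ by~\eqref{K}.
Now~\eqref{brackets} are the relations of $L_\kappa(p)$. Interchanging $X$
and $Y$, up to sign, shows that $L_\kappa(p)$ and $L_\kappa(1/p)$ are
isometric.
\end{proof}

\subsection{The case $\kappa=1$}

\begin{proof}[Proof of Theorem~\ref{plus}]
By~\eqref{trace}, $C_T$ is not symmetric when $T\neq0$. So
$T\mapsto C_T-C_T^*$ embeds $\N$ in $\mathfrak{so}(2)$, and $n=3$.
By~\eqref{symm}, $\D$ is a contact distribution. A global unit section $T$
of $\N$ exists because $M$ is simply-connected. We have $s=2K+4$. By
Lemma~\ref{frame}, $|C|^2\geq2$, with equality exactly where $C$ is
skew-symmetric.

(a) Here $C$ is a rotation of $\D$ by a right angle. Take a local unit
section $X$ of $\D$, and put $Y=CX$ and $\omega=\langle\nabla X,Y\rangle$.
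By~\eqref{gauss} and~\eqref{symm},
\[ d\omega(T,\cdot)=d\eta(T,\cdot)=0,\qquad d\omega(X,Y)=-(K+1),\qquad
   d\eta(X,Y)=-2. \]
So $\omega-\frac{K+1}2\eta$ is closed, and locally equals $df$. After
rotating $X$, $Y$ through the angle $-f$, we have
$\omega=\frac{K+1}2\eta$. Then
\[ [X,Y]=2T,\qquad [Y,T]=\tfrac{K+3}2X,\qquad [T,X]=\tfrac{K+3}2Y, \]
and these are the relations of $B(\frac{s+2}4)$.

(b) The Ricci eigenvalues $2$, $K+1$, $K+1$ are positive constants, so $M$
is compact by Myers' theorem. If $T$ is not Killing, apply
Lemma~\ref{frame} near a maximum point of~$|C|$. Interchanging $X$ and $Y$
up to sign if necessary, we may assume $p>1>q$. At that point $p$ has a
local maximum and $q=1/p$ has a local minimum. So~\eqref{codazzi} gives
$\alpha=\beta=0$ there, and then~\eqref{K} gives
\[ (p-q)(K+1)=Y(Y(p))-X(X(q))\leq0, \]
contrary to $K+1>0$.

(c) Here $|C|^2>2$ everywhere, and Corollary~\ref{constant} applies.
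\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
(a) Apply Lemma~\ref{frame} with $p=\theta$, $q=1/\theta$ and
$\alpha=\beta=0$. We get $K=-1$, so $\N=\R T$ and $s=2$. The Reeb field of a
Sasakian manifold is a unit Killing field in the $(+1)$-nullity. But $T$ is
not Killing, since $p\neq q$.

(b) Fix $K<-3$ and put $a=\sqrt{-K-3}$. Consider the system
\begin{equation}\label{ode}
 u'=2w\sinh u,\qquad w'=K+1-bw,\qquad m'=2\cosh u-bm
\end{equation}
for functions of $x\in\R$, where $b$ stands for $-(m+w\cosh u)$. The
solution starting at the origin is
\[ (u,w,m)=\frac{\tanh ax}{a}\,(0,K+1,2). \]
As $x\to+\infty$ it tends to an equilibrium at which the linearization has
the negative eigenvalues $2(K+1)/a$, $-a$ and $-2a$. The basin of attraction
of this equilibrium is open, so it contains $(\epsilon,0,0)$ for some
$\epsilon>0$. The solution with this initial value extends to all of $\R$,
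with $u$ even and $w$, $m$ odd. Since $u(0)=\epsilon$ and $u\to0$ at
infinity, $u$ is bounded and nonconstant.

Choose $f>0$ with $f'=bf$. On $\R^3$, with coordinates $(t,x,y)$, put
\begin{gather*}
 T=\partial_t,\qquad E_1=\partial_x,\qquad
 E_2=f^{-1}\partial_y+m\,\partial_t,\\
 X_0=\cos t\,E_1+\sin t\,E_2,\qquad Y_0=-\sin t\,E_1+\cos t\,E_2,
\end{gather*}
and declare $T$, $X=e^{u/2}X_0$, $Y=e^{-u/2}Y_0$ orthonormal. Then
$[T,X]=e^uY$ and $[Y,T]=e^{-u}X$. Using~\eqref{ode}, we find
\begin{align*}
 [X_0,Y_0]&=[E_1,E_2]-mE_2=\cosh u\,(2T+wE_2),\\
 [X,Y]&=[X_0,Y_0]+\tfrac12u'(\sin t\,X_0-\cos t\,Y_0)\\
      &=2\cosh u\,T+we^{u/2}\sin t\,X+we^{-u/2}\cos t\,Y.
\end{align*}
So~\eqref{brackets} holds with
\[ p=e^u,\qquad q=e^{-u},\qquad \alpha=-we^{u/2}\sin t,\qquad
   \beta=we^{-u/2}\cos t. \]
Both equations~\eqref{codazzi} follow from $u'=2w\sinh u$. The volume form
is $f\,dt\,dx\,dy$, so $\beta X+\alpha Y=w\,\partial_x$ has divergence
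$w'+bw=K+1$. By Lemma~\ref{frame}, the metric has $(+1)$-conullity~$2$ and
$s=2K+4$. It is not locally homogeneous, because $|C|^2=2\cosh2u$ is not
constant.

Since $u$ is bounded, the metric is uniformly equivalent to
$dx^2+f^2dy^2+(dt-mf\,dy)^2$. Along a curve of finite length $x$ is
bounded, hence so is $y$, and hence so is~$t$. The metric is therefore
complete.
\end{proof}

\subsection{The case $\kappa=-1$}

\begin{proof}[Proof of Theorem~\ref{minus}]
An operator with square $I$ is not skew-symmetric. So
Corollary~\ref{constant} applies as soon as $n=3$, \eqref{trace} holds and
$|C|$ is constant.

(a) Every $C_S$ is symmetric. By~\eqref{riccati} so is every product
$C_SC_T$, that is, $C_S$ and $C_T$ commute. Commuting traceless symmetric
$2\times2$ matrices are linearly dependent, and $T\mapsto C_T$ is injective
by~\eqref{trace}. Hence $n=3$ and $|C|^2=\tr C^2=2$, and
Corollary~\ref{constant} applies with $\theta=1$.

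(b) By Proposition~\ref{key}, $n=3$, \eqref{trace} holds and $|C|$ is
locally constant on~$\Omega$. Corollary~\ref{constant} gives $K=1$, so
$s=-2$ on~$\Omega$. Outside $\Omega$ we have $W=0$, so $s=-6$. As $M$ is
connected, $\Omega=M$, and the corollary gives the result.

(c) Here $M$ is complete, and $s$ and $|C|$ are constant. By~\eqref{trace}
and Lemma~\ref{laurent}(a), $C$ is Laurent. Having constant norm, it is
parallel along nullity geodesics. So $n=3$ by Lemma~\ref{laurent}(b), and
Corollary~\ref{constant} applies.
\end{proof}

\begin{rmk}
In~\cite[\S3.3]{GG} the case $n=4$ is excluded using only the constancy
of~$s$. That cannot suffice: Tsukada's hypersurface of rank two in $H^5$
(see~\cite{Ts,BFZ}) has $(-1)$-conullity~$2$ and constant scalar curvature.
This is why each of the three arguments above uses its additional
hypothesis to obtain $n=3$.
\end{rmk}

\section{Manifolds of finite volume with $(-1)$-nullity}\label{sec:finite}

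We first describe the models in Theorem~\ref{finite}. Let
$\mathfrak m=\R T\oplus E_+\oplus E_-$, where $E_\pm=\{x_\pm:x\in\R^k\}$ are
two copies of~$\R^k$. Let $\mathfrak{so}(k)$ act in the usual way on $E_\pm$
and trivially on~$T$. For $0\leq c<1$, complete this to a bracket on
$\mathfrak{so}(k)\oplus\mathfrak m$ by
\[ [T,x_\pm]=\pm x_\pm,\qquad [x_\pm,y_\pm]=0,\qquad
   [x_+,y_-]=2c\,(\langle x,y\rangle T+x\wedge y). \]
For $c=0$ this is the Lie algebra of $G=(SO(k)\times\R)\ltimes\R^{2k}$. For
$c>0$ it is that of $G=SO_0(k+1,1)$: take null vectors $n_\pm\perp\R^k$ in
Minkowski space with $\langle n_+,n_-\rangle=-2c$, and put
$x_\pm=x\wedge n_\pm$ and $T=-\frac1{2c}\,n_+\wedge n_-$. Give
$\mathfrak m$ the inner product for which $T$ is a unit vector orthogonal to
$E_\pm$ and
\begin{equation}\label{metric}
 \langle x_\pm,y_\pm\rangle=\langle x,y\rangle,\qquad
 \langle x_+,y_-\rangle=c\langle x,y\rangle.
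\end{equation}
Let $M_{k,c}$ be the universal covering of $G/SO(k)$, with the resulting
invariant metric.

The canonical connection $D$ of this reductive space makes invariant tensors
parallel, in particular the metric, $T$ and
$C=\mathrm{ad}_T|_{\mathfrak m}$. Its torsion is $-[U,V]_{\mathfrak m}$ and
its curvature is $-\mathrm{ad}\,[U,V]_{\mathfrak{so}(k)}$
\cite[Ch.~X, \S2]{KN}. By the definitions above,
\[ [U,V]_{\mathfrak m}=(T\wedge CU)V-(T\wedge CV)U, \]
so $\nabla_U=D_U+T\wedge CU$ is the Levi-Civita connection. Hence
$\nabla T=-C$ and $(\nabla_UC)V=\langle CU,CV\rangle T+\eta(V)C^2U$, which
gives
\[ R(U,V)T=(\nabla_VC)U-(\nabla_UC)V=\eta(U)V-\eta(V)U. \]
Thus $T\in\N$ and $D=\hn$, and we have
\begin{equation}\label{model}
 \hat R(T,\cdot)=0,\qquad \hat R(x_\pm,y_\pm)=0,\qquad
 \hat R(x_+,y_-)=-2c\,x\wedge y\in\mathfrak{so}(k).
\end{equation}
By~\eqref{gauss}, $W(x_+,x_-)=2\,x_+\wedge x_-$ for all $x$, so $\N=\R T$.

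\begin{proof}[Proof of Theorem~\ref{finite}]
For $c>0$, $G/SO(k)$ is the unit tangent bundle of $H^{k+1}$. It has compact
quotients because $SO_0(k+1,1)$ contains torsion-free cocompact
lattices~\cite{Bor}.

Now suppose that $M$ does not have constant curvature $-1$, and apply
Proposition~\ref{key}. As $\hn W=0$, the tensors $W$ at the points of a
component of $\Omega$ are orthogonally equivalent. Since $O(n)$ is compact,
this remains true on the closure of the component, which therefore lies
in~$\Omega$. Hence $\Omega=M$.

Choose $T$ locally. The $\pm1$-eigenbundles $E_\pm$ of $C$ are
$\hn$-parallel, and have the same rank $k$ because $\tr C=0$. Let
$P:E_-\to E_+$ be the orthogonal projection, which is also $\hn$-parallel.
Since $\nabla_TW=0$, equation~\eqref{bianchi} gives $W(E_\pm,E_\pm)=0$, and
then~\eqref{gauss} gives $\hat R(E_\pm,E_\pm)=0$. For $X\in E_+$ and
$Y\in E_-$, it gives
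\[ \hat R(X,Y)=W(X,Y)-2\,X\wedge Y. \]
This operator preserves $E_\pm$, and
$\langle W(X,Y)Z,Z'\rangle=\langle W(Z,Z')X,Y\rangle=0$ whenever $Z$ and
$Z'$ lie in the same eigenbundle. Therefore
\begin{equation}\label{mixed}
 \hat R(X,Y)|_{E_+}=-2\,X\wedge PY,\qquad
 \hat R(X,Y)|_{E_-}=-2\,P^*X\wedge Y.
\end{equation}

We claim that $PP^*=c^2I$ for a constant $c\geq0$. If $P\neq0$, take a unit
eigenvector $e$ of $PP^*$ with eigenvalue $c^2>0$. It lies in the image
of~$P$. Being parallel, $PP^*$ commutes with the curvature operators, and so
with $X\wedge e$ for all $X\in E_+$. For $X\perp e$ we have
$(X\wedge e)e=X$, whence $PP^*X=c^2X$. This proves the claim. Also $c<1$,
since $E_+\cap E_-=0$.

At any point we can thus identify $E_\pm$ isometrically with $\R^k$ so that
$Py_-=c\,y_+$. Then~\eqref{metric} holds, and~\eqref{mixed}
yields~\eqref{model}. We obtain a linear isometry onto $\mathfrak m$ that
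preserves $T$, $C$ and $\hat R$, and by~\eqref{hat} also the torsion
of~$\hn$. For connections with parallel torsion and curvature, a linear
isomorphism of tangent spaces preserving both tensors is the differential of
a local affine isomorphism~\cite[Ch.~VI, Thm.~7.4]{KN}. Here that map is an
isometry, because both metrics are parallel. So $M$ is locally isometric to
$M_{k,c}$ and, being complete, is covered by it.
\end{proof}

\end{document}
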